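\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\Wb}{Wb}
\newcommand{\cinf}{\underline{\mathbf c}}
\newcommand{\csup}{\overline{\mathbf c}}
\newcommand{\linf}{\underline{\ell}}
\newcommand{\lsup}{\overline{\ell}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\title[Hardy inequalities and matching of unbounded samples]{A Hardy inequality and optimal matching\\ of unbounded samples}
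\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05, 49Q22, 39B62}
\keywords{matching problem, optimal transport, weighted Poincar\'e inequality}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caglioti, Goldman, Pieroni and Trevisan on the $p$-Wasserstein cost of a sample from a density $e^{-V}$ on $\R^d$, where $V$ grows like $|x|^q$. We recover the rate for all $p\ge1$, $d\ge2$, $q>0$, and the same prefactors for $p\le d$. A single decomposition into cubes serves for all exponents and for both bounds. The tails and the exchange of mass between cubes are controlled by one deterministic Hardy inequality, which follows from an integration by parts. The proof does not require $V$ to be radial.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the cost of transporting $n$ independent points to their common law, when this law has full support and rapidly decaying tails. Our aim is a short proof of the main result of \cite{CGPT}.

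The result is phrased in terms of the uniform model. Fix $d\ge2$ and $p\ge1$. Let $(Y_i)_{i\geq1}$ be independent uniform points of $Q_0:=(0,1)^d$ and put $\nu_n:=\sum_{i=1}^n\delta_{Y_i}$. For real $t>1$ set
\[
\eta_t:=\begin{cases} t^{1-\frac p2}(\log t)^{\frac p2}&\text{if } d=2,\\ t^{1-\frac pd}&\text{if } d\ge3.\end{cases}
\]
It is classical, see \cite{AKT} and \cite[Section 4]{Le}, that
\begin{equation}\label{AKT}
\EE[W_p^p(\nu_n,n\one_{Q_0})]\simeq\eta_n .
\end{equation}
With $\Wb$ the boundary Wasserstein distance of Section \ref{sec:Wb}, define
\begin{equation}\label{defc}
\csup:=\limsup_{n\to\infty}\frac{\EE[W_p^p(\nu_n,n\one_{Q_0})]}{\eta_n},\qquad
\cinf:=\liminf_{n\to\infty}\frac{\EE[\Wb_{Q_0}^p(\nu_n,n)]}{\eta_n}.
\end{equation}

\begin{remark}
By \eqref{AKT} we have $\cinf\le\csup<\infty$. The positivity of $\cinf$ is not used in the proof, but we check it in the Appendix. The two constants agree for $p=2$ \cite{AGT,GHT}. For other exponents, see the recent works \cite{AGGT} on the two-dimensional torus and \cite{HW} on $\cinf$ when $d\ge3$.
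\end{remark}

Let $q>0$ and let $\rho=e^{-V}$ be a probability density on $\R^d$. We assume that $V$ is locally Lipschitz and that, for some $C>0$,
\begin{equation}\label{hypV}
|\nabla V(x)|\le C|x|^{q-1}\quad\text{and}\quad x\cdot\nabla V(x)\ge \frac1C|x|^q\qquad\text{for a.e. } |x|\ge1 .
\end{equation}
The rate of convergence will be
\[
\tau_n:=\begin{cases}
\eta_n&\text{if } p<d,\\
(\log n)^{1+\frac2q}&\text{if } p=d=2,\\
(\log n)^{\frac dq}&\text{if } p=d\ge3,\\
(\log n)^{d-1-p(1-\frac1q)}&\text{if } p>d.
\end{cases}
\]
For the critical exponent we let $\linf$ and $\lsup$ be the lower and upper limits of
\begin{equation}\label{defell}
\ell_n:=\frac1{(\log n)^{d/q}}\int_{\{V<\log n\}}\Big(1-\one_{d=2}\frac{V}{\log n}\Big).
\end{equation}
Integrating \eqref{hypV} along rays gives $V(x)\simeq|x|^q$ for large $|x|$, so that $0<\linf\le\lsup<\infty$.

\begin{theorem}\label{main}
Let $(X_i)_{i\geq1}$ be independent with law $\rho$ and let $\mu_n:=\sum_{i=1}^n\delta_{X_i}$. If $p\le d$, then
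\begin{align*}
\limsup_{n\to\infty}\frac{\EE[W_p^p(\mu_n,n\rho)]}{\tau_n}&\le\csup\Big(\one_{p<d}\int_{\R^d}\rho^{1-\frac pd}+\one_{p=d}\,\lsup\Big),\\
\liminf_{n\to\infty}\frac{\EE[W_p^p(\mu_n,n\rho)]}{\tau_n}&\ge\cinf\Big(\one_{p<d}\int_{\R^d}\rho^{1-\frac pd}+\one_{p=d}\,\linf\Big).
\end{align*}
If $p>d$, then $\EE[W_p^p(\mu_n,n\rho)]\simeq\tau_n$.
\end{theorem}

The theorem follows by inserting Lemma \ref{lem:int} into Propositions \ref{prop:lower} and \ref{prop:upper}. For $p\le d$ one lets $n\to\infty$ and then $\eps\to0$; for $p>d$ one keeps $\eps$ fixed.

\begin{remark}
In \cite[Theorem 1.6]{CGPT} the potential is radial and $C^1$, with $V'(t)\simeq t^{q-1}$ for $t\ge1$. Then \eqref{hypV} holds, and for large $n$ the set $\{V<\log n\}$ is the ball $B_{R_n}$ with $V(R_n)=\log n$. Rescaling \eqref{defell} to the unit ball gives the constants $\linf,\lsup$ of that paper. Thus Theorem \ref{main} contains that result. It also covers non-radial laws, such as all non-degenerate centered Gaussians.
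\end{remark}

\subsection*{Previous results, heuristics and strategy of proof}
General densities were treated in \cite{BB,DSS} for $p<d/2$, and subadditivity methods for larger $p$ on bounded domains were developed in \cite{BC,GT,AGT}. For Gaussian samples, rates with $p\le d$ were obtained in \cite{Le,Tal,LZ} and the constant for $p=d=2$ in \cite{CP}. Caglioti, Goldman, Pieroni and Trevisan \cite{CGPT} then proved Theorem \ref{main} for radial potentials.

We start from their heuristic picture. Near $x$, the density changes by a bounded factor over the distance $h(x)$, and a box of that size holds about $m(x)$ points, where
\begin{equation}\label{defhm}
h(x):=(1+|x|)^{1-q},\qquad m(x):=n\rho(x)h(x)^d .
\end{equation}
By \eqref{AKT}, matching inside the box costs about $h^p\eta_m$. Adding up the boxes suggests the total cost
\begin{equation}\label{defS}
S_n:=\int_{\{m>1\}}\eta_m\,h^{p-d}.
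\end{equation}
The difficulty is that the boxes do not receive the right number of points, and one must pay to rebalance them. In \cite{CGPT} this global term is estimated by truncating $\rho$, averaging over rotated spherical sectors, and composing a radial transport with an angular one, the latter being reduced to matching on the sphere. The truncation, the mesh and the order of the two transports all depend on $p$ and $d$.

We replace this construction by the deterministic inequality, valid for $p>1$,
\begin{equation}\label{key}
W_p^p(g\rho,\rho)\les\int h^p|g-1|^p\,d\rho .
\end{equation}
It says that a fluctuation at $x$ can be absorbed at the price of moving it by $h(x)$, rather than by $|x|$. The relative fluctuation in a box is of order $m^{-1/2}$. We attach the tails of $\rho$ to the outermost boxes, so that $\rho$ is never truncated and the fluctuation is of order at most one everywhere. Then \eqref{key} bounds the global term by
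\begin{equation}\label{defE}
E_n:=\int_{\R^d}\min\big(m,m^{1-\frac p2}\big)\,h^{p-d}.
\end{equation}
All other errors are also bounded by $E_n$, and we obtain
\[
(\cinf-C\eps)S_n-C_\eps E_n\le\EE[W_p^p(\mu_n,n\rho)]\le(\csup+C\eps)S_n+C_\eps E_n
\]
for all $p,d,q$. The four regimes of $\tau_n$ appear only when $S_n$ and $E_n$ are evaluated.

The individual tools are known. The splitting into local and global terms, Whitney cubes, the Knothe map and the boundary distance were used for matching in \cite{BB,BC,GT,AGT}, and our lower bound for $p\le d$ follows the scheme of \cite[Section 3]{CGPT}. Inequality \eqref{key} combines the comparison of $W_p$ with a negative Sobolev norm \cite{Le,Pe} with an integration by parts of the kind used for Lyapunov conditions \cite{BBCG} and $U$-bounds \cite{HZ}. It has unweighted relatives in \cite[Lemma 3.4]{GT} and \cite{Liu}. Our contribution is the observation that, with the weight $h$ and with unbounded cells, it is sharp enough for every regime of Theorem \ref{main}. Apart from \eqref{AKT} and textbook facts, everything we use is proved below.

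\section{Notation and preliminary results}
\subsection{Notation}
The constants $c,C>0$, and those implicit in $\les$, $\simeq$ and $O(\cdot)$, depend only on $p,d,V$ unless a subscript indicates otherwise. Throughout, $\eps>0$ is small in terms of $p,d,V$, and $n$ is large. We use the same symbol for a density and the corresponding measure, and write $p':=p/(p-1)$. We will use the inequality
\begin{equation}\label{young}
(a+b)^p\le(1+\eps)a^p+C_\eps b^p\qquad(a,b\ge0).
\end{equation}
If $N$ is binomial with mean $M\ge\delta>0$, then
\begin{equation}\label{binom}
\EE\,|N/M-1|^p\les_\delta M^{-\frac p2}.
\end{equation}
This follows from Jensen's inequality for $p\le2$, and from Rosenthal's inequality $\EE|N-M|^p\les M^{p/2}+M$ for $p\ge2$.

\subsection{The Wasserstein distance}
For measures of equal mass, $W_p^p(\mu,\lambda)$ is the least value of $\int|x-y|^pd\pi$ over plans $\pi$ with marginals $\mu$ and $\lambda$. We write $W^p_A(\mu,\lambda)$ for the same quantity computed with the restrictions to a set $A$. The next lemma is a form of \cite[Theorem 2]{Le}, and we recall the argument.

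\begin{lemma}\label{lem:HJ}
Let $p>1$ and let $g\ge0$ be bounded, with $\int g\,d\rho=1$. Suppose that
\[
\int u\,(g-1)\,d\rho\le L\|\nabla u\|_{L^{p'}(\rho)}
\]
for all bounded Lipschitz $u$. Then $W_p(g\rho,\rho)\le pL$.
\end{lemma}
\begin{proof}
For $u_0$ bounded and Lipschitz, the Hopf--Lax function
\[
u_t(x):=\inf_y\Big\{u_0(y)+\frac{|x-y|^p}{p\,t^{p-1}}\Big\}
\]
is bounded and Lipschitz in $(t,x)$, and solves $\partial_tu_t+|\nabla u_t|^{p'}/p'=0$ a.e.\ \cite[Section 3.3]{Ev}. By Kantorovich duality \cite[Chapter 1]{Vi}, $\frac1pW_p^p(g\rho,\rho)$ is the supremum of $\int u_1g\,d\rho-\int u_0\,d\rho$ over such $u_0$. Set
\[
g_t:=(1-t)^p+\big(1-(1-t)^p\big)g\ge(1-t)^p,\qquad z_t:=(1-t)^{p-1}\|\nabla u_t\|_{L^{p'}(\rho)}.
\]
For a.e.\ $t\in(0,1)$,
\[
\frac d{dt}\int u_tg_t\,d\rho\le pLz_t-\frac{z_t^{p'}}{p'}\le\frac{(pL)^p}p .
\]
Integrate in $t$ and use $g_0=1$, $g_1=g$.
\end{proof}

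\subsection{The boundary Wasserstein distance}\label{sec:Wb}
Following \cite{FG}, for a cube $Q$ we let $\Wb_Q^p(\mu,\lambda)$ be the infimum of $\int|x-y|^pd\pi$ over measures $\pi$ on $\overline Q\times\overline Q$ whose marginals agree with $\mu$ and $\lambda$ in the interior of $Q$. The first property below is standard \cite{BB,AGT}. The second is a variant of \cite[Lemma 2.5]{CGPT}.

\begin{lemma}\label{lem:Wb}
\emph{(i)} For finitely many disjoint open cubes $Q$, we have $W_p^p(\mu,\lambda)\ge\sum_Q\Wb_Q^p(\mu,\lambda)$.

\emph{(ii)} For constant densities $a>0$ and $b\ge0$,
\[
\Wb_{Q_0}(\mu,b)\le\Wb_{Q_0}(\mu,a)+|a-b|\,a^{\frac1p-1}.
\]
\end{lemma}
\begin{proof}
(i) Take a plan between $\mu$ and $\lambda$. Whenever the segment $[x,y]$ meets $Q$, replace $(x,y)$ by the endpoints $(x_Q,y_Q)$ of $[x,y]\cap Q$. This gives a competitor for $\Wb_Q$, and $\sum_Q|x_Q-y_Q|^p\le|x-y|^p$.

(ii) In a competitor for $(\mu,a)$, move each target $y=(y_1,y')\in Q_0$ to $(\min(ay_1/b,1),y')$, or to $(1,y')$ if $b=0$. If $b>a$, also fill the slab $\{y_1>a/b\}$ with density $b$ from the face $\{y_1=1\}$. The result is a competitor for $(\mu,b)$. We have moved a mass $\max(a,b)$ by at most $|a-b|/\max(a,b)$, so Minkowski's inequality concludes.
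\end{proof}

\subsection{The geometric setup}
Recall \eqref{defhm}. By \eqref{hypV}, almost everywhere in $\R^d$,
\begin{equation}\label{struct}
|\nabla h|\les1,\qquad h|\nabla V|\les1,\qquad x\cdot\nabla V\ge c(1+|x|)^q-C.
\end{equation}
The first two bounds show that, for small $\delta$,
\begin{equation}\label{slow}
\frac{h(y)}{h(x)},\ \frac{\rho(y)}{\rho(x)},\ \frac{m(y)}{m(x)}=1+O(\delta)\qquad\text{if } |y-x|\le\delta h(x).
\end{equation}

Let $\cQ$ be the family of maximal half-open dyadic cubes $Q$ whose side $h_Q$ satisfies $h_Q\le\eps\inf_Qh$. These cubes partition $\R^d$. The parent of $Q\in\cQ$ violates the condition and $h$ is Lipschitz, so $2h_Q\ge\eps(h(x)-Ch_Q)$ for $x\in\overline Q$. Together with \eqref{slow} this gives, for $x,y\in\overline Q$,
\begin{equation}\label{cubes}
\frac\eps3h(x)\le h_Q\le\eps h(x),\qquad m(y)\le2m(x),\qquad n\rho(Q)\simeq\eps^dm(x).
\end{equation}
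In particular only finitely many cubes meet a bounded set.

We call $Q\in\cQ$ \emph{good} if $m>K$ on $\overline Q$. The threshold $K=K(\eps)\ge2$ is fixed in Proposition \ref{prop:local}. By \eqref{cubes}, every other cube lies in $\{m\le2K\}$.

We now evaluate the deterministic integrals \eqref{defS} and \eqref{defE}.

\begin{lemma}\label{lem:int}
As $n\to\infty$:
\begin{itemize}
\item if $p<d$, then $S_n/\tau_n\to\int\rho^{1-p/d}$ and $E_n=o(\tau_n)$;
\item if $p=d$, then $S_n/\tau_n-\ell_n\to0$ and $E_n=o(\tau_n)$;
\item if $p>d$, then $S_n+E_n\les\tau_n\les\int_{\{m<1\}}m\,h^{p-d}$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1. The case $p<d$.} We have $m^{1-p/d}h^{p-d}=(n\rho)^{1-p/d}$, $m\les n$, and $\log m/\log n\to1$ pointwise. Dominated convergence gives the limit of $S_n/\tau_n$. For positive $a\in[1-\frac p2,1]$ we have $E_n\le\int m^ah^{p-d}\les_an^a$. Take $a=1-\frac p2$ if $d=2$, and $a<1-\frac pd$ if $d\ge3$.

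\emph{Step 2. A change of variables.} Write $m=ne^{-U}$ with $U:=V-d\log h$, and set $\gamma:=d-1-p(1-\frac1q)$. By \eqref{hypV}, $U\simeq r^q$ and $\partial_rU\simeq r^{q-1}$ for large $r=|x|$. Using $t=U$ as a variable along each ray, we get $h^{p-d}r^{d-1}dr\simeq t^\gamma dt$. Hence there is $t_0\ge1$ such that, for all Borel $F\ge0$,
\begin{equation}\label{coarea}
\int_{\{U>t_0\}}F(m)\,h^{p-d}\simeq\int_{t_0}^\infty F(ne^{-t})\,t^\gamma\,dt .
\end{equation}
The set $\{U\le t_0\}$ is bounded and $m\ges n$ on it. Since $(t/\log n)^\gamma\le(1+|t-\log n|)^{|\gamma|}$ for $t\geq1$, we deduce that for $a>0$,
\begin{equation}\label{layer}
\int_{\R^d}\min(m,m^{-1})^a\,h^{p-d}\les_a(\log n)^\gamma,\qquad\int_{\{m<1\}}m\,h^{p-d}\ges(\log n)^\gamma .
\end{equation}
In particular $E_n\les(\log n)^\gamma$ when $p>2$.

\emph{Step 3. The case $p>d$.} Here $\tau_n=(\log n)^\gamma$, and $\eta_m\les m^{-a}$ on $\{m>1\}$ for some $a>0$. The claim follows from \eqref{layer}.

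\emph{Step 4. The case $p=d$.} Here $\gamma=\frac dq-1$. The sets $\{m>1\}$ and $\{n\rho>1\}$ lie in a ball of volume $O((\log n)^{d/q})$, on which
\[
|\log m-\log(n\rho)|=d\,|\log h|\le C\log\log n .
\]
If $d=2$, then $S_n=\int(\log m)_+$ and $\tau_n\ell_n=\int(\log(n\rho))_+$ therefore differ by $o(\tau_n)$. Moreover $E_n=\int\min(m,1)\les(\log n)^{2/q}=o(\tau_n)$ by \eqref{layer}.

If $d\ge3$, then $S_n$ and $\tau_n\ell_n$ are the volumes of the two sets. Their symmetric difference lies in $\{|\log m|\le C\log\log n\}$, which has volume $O((\log n)^\gamma\log\log n)=o(\tau_n)$ by \eqref{coarea}. Finally $E_n\les(\log n)^\gamma=o(\tau_n)$.
\end{proof}

\subsection{The Hardy inequality}
The following lemma is used twice, for the tails and for the global term.

\begin{lemma}\label{lem:hardy}
For $s\ge1$ and $b\in\R$ there is a ball $B$ such that, for all Lipschitz $u$,
\[
\int|u|^sh^b\,d\rho\les_{s,b}\int|\nabla u|^sh^{b+s}\,d\rho+\int_B|u|^s .
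\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on $s$ and $b$. The field $\xi(x):=x\,(1+|x|)^{-q}h(x)^b$ satisfies $|\xi|\le h^{b+1}$ and $|\div\xi|\les(1+|x|)^{-q}h^b$. By \eqref{struct}, for a large ball $B$,
\[
\xi\cdot\nabla V-\div\xi\ge c\,h^b-C\one_B .
\]
The left-hand side equals $-\div(\rho\xi)/\rho$. We multiply by $|u|^s\rho$ and integrate by parts, which is allowed because $\rho$ decays faster than any power. This yields
\[
c\int|u|^sh^b\,d\rho\le s\int|u|^{s-1}|\nabla u|\,h^{b+1}\,d\rho+C\int_B|u|^s .
\]
By Young's inequality, the first term on the right is at most $\frac c2\int|u|^sh^bd\rho+C\int|\nabla u|^sh^{b+s}d\rho$.
\end{proof}

\section{Proof of the lower bound}
\begin{proposition}\label{prop:lower}
For every $p\ge1$,
\begin{align}
\EE[W_p^p(\mu_n,n\rho)]&\ge(\cinf-C\eps)S_n-C_\eps E_n,\label{low1}\\
\EE[W_p^p(\mu_n,n\rho)]&\ges\int_{\{m<1\}}m\,h^{p-d}.\label{low2}
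\end{align}
\end{proposition}
\begin{proof}
Let $G$ be the union of the good cubes. Lemma \ref{lem:Wb}(i) and the local estimate \eqref{loclow} give
\[
\EE[W_p^p(\mu_n,n\rho)]\ge(\cinf-C\eps)\int_G\eta_m\,h^{p-d}.
\]
On $\{m>1\}\setminus G$ we have $m\le2K$, hence $\eta_m\les_\eps\min(m,m^{1-p/2})$. This proves \eqref{low1}.

For \eqref{low2}, use \eqref{slow} to fix $\delta>0$ such that $n\rho(B(x,\delta h(x)))\le m(x)/2$ for all $x$. If $m(x)<1$, this ball contains no sample point with probability at least $1/2$. Therefore
\[
\EE[W_p^p(\mu_n,n\rho)]\ge n\int\EE\big[\min_{i\le n}|x-X_i|^p\big]\,d\rho(x)\ge\frac{\delta^p}2\int_{\{m<1\}}n\rho\,h^p,
\]
and $n\rho h^p=mh^{p-d}$.
\end{proof}

\section{Proof of the upper bound}
\subsection{The cells}
Let $\cQ_n$ be the finite family of cubes of $\cQ$ that meet $\{m\ge1\}$, and let $\Omega$ be their union. Attach each $x\notin\Omega$ to a nearest cube of $\cQ_n$, breaking ties by a fixed order. The \emph{cell} $\hat Q$ consists of $Q\in\cQ_n$ and the points attached to it. The cells form a finite Borel partition of $\R^d$.

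Suppose $x$ is attached to $Q$, and let $y$ be its nearest point in $\overline Q$. Then $y$ lies in the closure of $\Omega^c$, so $m(y)\le1$. Hence $\hat Q=Q$ for good cubes, and all the other cells lie in $\{m\le2K\}$. Moreover $m\ge1/2$ on $\Omega$ and $m<1$ outside $\Omega$, so \eqref{cubes} gives
\begin{equation}\label{cellmass}
n\rho(\hat Q)\ge n\rho(Q)\ges\eps^d\max(m(x),1)\qquad\text{for } x\in\hat Q .
\end{equation}
We define
\begin{equation}\label{defg}
\kappa_Q:=\frac{\mu_n(\hat Q)}{\rho(\hat Q)},\qquad g:=\frac1n\sum_{Q\in\cQ_n}\kappa_Q\one_{\hat Q}.
\end{equation}
Thus $ng\rho$ and $\mu_n$ give the same mass to every cell.

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
For every $p\ge1$,
\[
\EE[W_p^p(\mu_n,n\rho)]\le(\csup+C\eps)S_n+C_\eps E_n .
\]
\end{proposition}
\begin{proof}
We transport $\mu_n$ to $ng\rho$ inside each cell, and then $ng\rho$ to $n\rho$. By the triangle inequality and \eqref{young},
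\[
W_p^p(\mu_n,n\rho)\le(1+\eps)\sum_{Q\in\cQ_n}W^p_{\hat Q}(\mu_n,\kappa_Q\rho)+C_\eps\,n\,W_p^p(g\rho,\rho).
\]
Take expectations. The good cubes contribute at most $(\csup+C\eps)S_n$ by \eqref{locup}. The other cells and the last term contribute at most $C_\eps E_n$, by Lemma \ref{lem:cut} and Proposition \ref{prop:global}.
\end{proof}

\section{Cost of the outer cells}
\begin{lemma}\label{lem:cut}
The sum of $\EE[W^p_{\hat Q}(\mu_n,\kappa_Q\rho)]$ over the cubes $Q\in\cQ_n$ that are not good is at most $C_\eps E_n$.
\end{lemma}
\begin{proof}
Let $u:=\dist(\cdot,\Omega)$ and let $z_Q$ be the center of $Q$. If $x\in\hat Q$ and $y$ is its nearest point in $\overline Q$, then $|x-y|=u(x)$ and $h_Q\le h(y)\les h(x)+u(x)$. Hence $|x-z_Q|\les h(x)+u(x)$. We send all the mass of the cell through $z_Q$. Since both measures have expectation $n\rho$ on $\hat Q$,
\[
\EE[W^p_{\hat Q}(\mu_n,\kappa_Q\rho)]\les n\int_{\hat Q}(h^p+u^p)\,d\rho .
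\]
Apply Lemma \ref{lem:hardy} with $s=p$ and $b=0$. For large $n$ the function $u$ vanishes on $B$, and $|\nabla u|\le\one_{\{m<1\}}$ a.e. Thus $\int u^pd\rho\les\int_{\{m<1\}}h^pd\rho$, and the sum is bounded by a constant times
\[
n\int_{\{m\le2K\}}h^p\,d\rho=\int_{\{m\le2K\}}m\,h^{p-d}\les_\eps E_n.\qedhere
\]
\end{proof}

\section{The local terms}
\begin{proposition}\label{prop:local}
If $K=K(\eps)$ is large enough, then for every $n$ and every good cube $Q$,
\begin{align}
\EE[W_Q^p(\mu_n,\kappa_Q\rho)]&\le(\csup+C\eps)\int_Q\eta_m\,h^{p-d},\label{locup}\\
\EE[\Wb_Q^p(\mu_n,n\rho)]&\ge(\cinf-C\eps)\int_Q\eta_m\,h^{p-d}.\label{loclow}
\end{align}
\end{proposition}
\begin{proof}
Put $N:=\mu_n(Q)$ and $M:=n\rho(Q)$. By \eqref{cubes}, $M\ges\eps^dK$ is as large as we wish. For $x\in Q$, \eqref{slow} and \eqref{cubes} give $M/h_Q^d=(1+O(\eps))n\rho(x)$ and $\log M=\log m(x)+O(|\log\eps|)$. So for large $K$,
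\begin{equation}\label{riemann}
h_Q^p\,\eta_M=(1+O(\eps))\int_Q\eta_m\,h^{p-d}.
\end{equation}

\emph{Step 1. Reduction to the uniform model.} Rescale $Q$ to $Q_0$, and let $f$ be the rescaled density of $\rho$ conditioned on $Q$. By \eqref{struct} and \eqref{cubes}, $|f-1|+|\nabla f|\les\eps$. The marginal $f_k$ of $f$ in the first $k$ variables obeys the same bound. With $f_0:=1$, the Knothe map
\[
T_k(x):=\int_0^{x_k}\frac{f_k(x_1,\dots,x_{k-1},t)}{f_{k-1}(x_1,\dots,x_{k-1})}\,dt,\qquad 1\le k\le d,
\]
is a bijection of $\overline{Q_0}$ that preserves the boundary and sends $f$ to the Lebesgue measure. The integrands are $1+O(\eps)$ and $O(\eps)$-Lipschitz, so $T-\mathrm{Id}$ is $O(\eps)$-Lipschitz. Thus $T$ changes distances by a factor $1+O(\eps)$. Conditionally on $N$, it sends the rescaled sample points of $Q$ to $N$ independent uniform points. Taking $(Y_i)$ independent of $N$, we obtain
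\begin{equation}\label{reduce}
\begin{aligned}
\EE[W_Q^p(\mu_n,\kappa_Q\rho)]&\le(1+C\eps)\,h_Q^p\,\EE[W_{Q_0}^p(\nu_N,N)],\\
\EE[\Wb_Q^p(\mu_n,n\rho)]&\ge(1-C\eps)\,h_Q^p\,\EE[\Wb_{Q_0}^p(\nu_N,M)].
\end{aligned}
\end{equation}

\emph{Step 2. The random number of points.} Let $D:=M|N/M-1|^p$. By \eqref{binom},
\[
\EE[D]\les M^{1-\frac p2}=o(\eta_M)\qquad\text{as } M\to\infty .
\]
For large $M$, the event $\mathcal A:=\{|N-M|\le\eps M\}$ has probability at least $1-\eps$, and $\eta_N=(1+O(\eps))\eta_M$ on it. Outside $\mathcal A$ we have $W^p_{Q_0}(\nu_N,N)\les N\les_\eps D$. Conditioning on $N$ and using the definitions \eqref{defc}, we get
\begin{align*}
\EE[W_{Q_0}^p(\nu_N,N)]&\le(\csup+C\eps)\eta_M+C_\eps\EE[D],\\
(\cinf-C\eps)\eta_M\le\EE[\Wb_{Q_0}^p(\nu_N,N)]&\le(1+\eps)\EE[\Wb_{Q_0}^p(\nu_N,M)]+C_\eps\EE[D].
\end{align*}
The last inequality is Lemma \ref{lem:Wb}(ii) combined with \eqref{young}. Choose $K$ so large that $C_\eps\EE[D]\le\eps\eta_M$, and conclude with \eqref{reduce} and \eqref{riemann}.
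\end{proof}

\section{The global term}
\begin{proposition}\label{prop:global}
If $p>1$, then \eqref{key} holds for every bounded $g\ge0$ with $\int g\,d\rho=1$. For every $p\ge1$, the function $g$ of \eqref{defg} satisfies
\[
n\,\EE[W_p^p(g\rho,\rho)]\les_\eps E_n .
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Proof of \eqref{key}.} Take $s=p'$ and $b=-p'$ in Lemma \ref{lem:hardy}. Let $u$ be bounded and Lipschitz, with average $u_B$ on $B$. Apply the lemma to $u-u_B$, and then the Poincar\'e inequality on the ball $B$, where $\rho\simeq1$. We find
\[
\|(u-u_B)/h\|_{L^{p'}(\rho)}\les\|\nabla u\|_{L^{p'}(\rho)} .
\]
By H\"older's inequality,
\[
\int u\,(g-1)\,d\rho=\int(u-u_B)(g-1)\,d\rho\les\|h(g-1)\|_{L^p(\rho)}\|\nabla u\|_{L^{p'}(\rho)} .
\]
Lemma \ref{lem:HJ} now gives \eqref{key}.

\emph{Step 2. The expectation.} On each cell, the function $g$ of \eqref{defg} is a binomial variable divided by its mean. By \eqref{binom} and \eqref{cellmass},
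\[
\EE|g(x)-1|^p\les_\eps\max(m(x),1)^{-\frac p2}\qquad\text{for all } x\in\R^d .
\]
If $p>1$, then \eqref{key} yields
\[
n\,\EE[W_p^p(g\rho,\rho)]\les_\eps\int n\rho\,h^p\max(m,1)^{-\frac p2}=E_n .
\]
If $p=1$, moving the excess mass through the origin gives $W_1(g\rho,\rho)\le\int|x||g-1|\,d\rho$. Hence
\[
n\,\EE[W_1(g\rho,\rho)]\les_\eps\int|x|\,h^{-d}m^{\frac12}\les\sqrt n .
\]
This suffices, because the unit ball alone contributes at least $c\sqrt n$ to $E_n$.
\end{proof}

\appendix
\section{Positivity of the boundary constant}
The following fact, also proved in the appendix of \cite{CGPT}, shows that $\tau_n$ is the true order of the cost when $p\le d$. We deduce it from \eqref{AKT}.

\begin{proposition}
For all $d\ge2$ and $p\ge1$, we have $\cinf>0$.
\end{proposition}
\begin{proof}
Let $\|\lambda\|_*$ be the supremum of $\int_{Q_0}\zeta\,d\lambda$ over $1$-Lipschitz functions $\zeta$ vanishing on $\partial Q_0$. After removing its part on $\partial Q_0\times\partial Q_0$, a competitor for $\Wb_{Q_0}(\nu_n,n)$ has mass at most $2n$. By H\"older's inequality,
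\[
\|\nu_n-n\|_*^p\le(2n)^{p-1}\Wb_{Q_0}^p(\nu_n,n).
\]
By Jensen's inequality, it is therefore enough to show $\EE\|\nu_n-n\|_*\ges\eta_n$ when $p=1$.

Let $Q':=(\frac13,\frac23)^d$, $N:=\nu_n(Q')$ and $\lambda:=(\nu_n-N/|Q'|)\one_{Q'}$. The conditional expectation of $\nu_n-n$ given the points in $Q'$ differs from $\lambda$ by a measure of total variation $2|N-\EE N|$. Conditional Jensen gives
\[
\EE\|\nu_n-n\|_*\ge\EE\|\lambda\|_*-C\sqrt n .
\]
A $1$-Lipschitz function on $Q'$ that vanishes at the center extends to a $C$-Lipschitz function vanishing on $\partial Q_0$. By Kantorovich duality, $\|\lambda\|_*\ges W_{Q'}(\nu_n,N/|Q'|)$. Since $N\simeq n$ with probability at least $1/2$, \eqref{AKT} gives $\EE\|\lambda\|_*\ges\eta_n$. As $\sqrt n=o(\eta_n)$, the claim follows.
\end{proof}

\end{document}
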